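\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\deff}{\operatorname{diam}_{\mathrm{eff}}}

\title{A gap theorem for the mean distance\\ under positive Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"unch proved that a graph with maximum degree $D$ and minimum Ollivier curvature $K>0$ has mean distance at most $D/K$, and he classified the graphs attaining this bound. We show that these graphs are isolated. In every other graph, the mean distance from \emph{each} vertex is less than $D/K-10^{-4}D^{-6}$. No regularity is assumed. The gap does not involve the number of vertices, which can be exponential in $D$, and its polynomial form is best possible up to the exponent. We also prove such a gap with the maximum degree replaced by the average degree.
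\end{abstract}

\section{Introduction}

Graphs $G=(V,E)$ are finite, simple and connected, with at least two vertices. Write $d$ for the graph distance, $d_x=d(x,\cdot)$, and $\Delta g(x)=\sum_{y\sim x}(g(y)-g(x))$. The Ollivier curvature \cite{Ol,MW} of an edge $xy$ is
\[
\kappa(x,y)=\inf\{\Delta g(x)-\Delta g(y):\ g \text{ is $1$-Lipschitz},\ g(y)-g(x)=1\}.
\]
On a regular graph this is the degree times the Lin--Lu--Yau curvature \cite{LLY}. Throughout, $D$ is the maximum degree, $K=\min_{x\sim y}\kappa(x,y)$, and we assume $K>0$. Put
\[
\bar d(x)=\frac1{|V|}\sum_y d(x,y),\qquad \deff(G)=\frac1{|V|}\sum_x\bar d(x).
\]
Let $\cR$ consist of the cocktail party graphs, the Johnson graphs, the halved cubes, the Schl\"afli graph, the Gosset graph, and the Cartesian products of such graphs with equal curvature. All of them are vertex-transitive.

\subsection*{Known results}

\begin{theoremA}[M\"unch \cite{M1}]
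We have $\deff(G)\le D/K$, with equality if and only if $G\in\cR$.
\end{theoremA}

His proof of the inequality gives $\bar d(x)\le \deg(x)/K$ for every $x$. In \cite{M2}, following an observation of Puchert, he replaced $D$ by the average degree $\overline{\deg}$. He also replaced $K$ by a weighted average of the curvature, and again classified the case of equality.

For the diameter bound $\diam(G)\le 2D/K$, Cushing, Kamtue, Koolen, Liu, M\"unch and Peyerimhoff \cite{C+} classified the extremal graphs that are regular and self-centered. Kamtue \cite{Ka} removed self-centeredness in diameter three. Ding, Kamtue, Liu and Zhou \cite{DKLZ} have just removed it for all regular graphs. Their Theorem~1.3 states that in a regular graph, if $\Delta d_o=D-Kd_o$ on the ball of radius $m+1$ about $o$, then for each $p\sim o$ one has $\Delta d_p=D-Kd_p$ on the balls of radius $m$ about $o$ and $p$. Together with Theorem~A, this implies that a regular graph with $\bar d(o)=D/K$ at one vertex belongs to $\cR$.

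All these rigidity results require exact equality. By integrality they separate the other graphs from the bound by $1/(K|V|^2)$, or by $1/(K|V|)$ in the regular case. But $|V|$ can be exponential in $D$.

\subsection*{New results}

\begin{theorem}\label{main}
Put $\gamma=10^{-4}D^{-6}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $G\in\cR$.
\item[(ii)] Some vertex $o$ with no neighbor of larger degree satisfies $\bar d(o)\ge \deg(o)/K-\gamma$.
\item[(iii)] Some vertex $o$ satisfies $\bar d(o)\ge D/K-\gamma$.
\item[(iv)] $\deff(G)\ge \overline{\deg}/K-\gamma/2$.
\end{enumerate}
In particular, every graph $G\notin\cR$ satisfies
\[
\deff(G)\le\max_x\bar d(x)<\frac DK-\frac1{10^4D^6}.
\]
\end{theorem}

Thus approximate equality at a single vertex forces exact equality everywhere, and regularity is part of the conclusion. The theorem also removes the regularity assumption from the maximal diameter theorem of \cite{DKLZ}, for the non-normalized Laplacian used here.

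\begin{corollary}\label{cheng}
If $K\,d(x,y)=\deg x+\deg y$ and $x$ has no neighbor of larger degree, then $G\in\cR$. In particular, every graph with $\diam(G)=2D/K$ is regular and self-centered.
\end{corollary}

Section~\ref{examples} shows that the degree condition in (ii) and in Corollary~\ref{cheng} cannot be dropped, and that $\gamma$ cannot be replaced by any function that is $o(D^{-2})$. The best exponent therefore lies between $2$ and $6$. We do not determine it.

The proof has two parts. First, we show that the deficit $\deg x-K\bar d(x)$, while small, grows by at most a polynomial factor along an edge (Section~\ref{prop}). Propagation on balls does not suffice for this, since a small deficit gives equality only on a small ball. We propagate along geodesic intervals instead. Iterating this estimate would lose an exponential factor. The second part removes that loss at every step, using a dichotomy for integer-valued subsolutions of $\Delta+K$ (Sections~\ref{tools} and~\ref{proof}). The only result on curvature that we use without proof is Theorem~A.

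\section{Defects and tight edges}

The material in this section is known \cite{Ol,LLY,MW,M1,M2}; we include the short proofs. Let $\pi$ be the uniform probability measure on $V$, let $\E$ be its expectation, and put $\|g\|=\E|g|$. Let $N(x)$ be the set of neighbors of $x$, let $B(x)=N(x)\cup\{x\}$, and let $\tau(x,y)=|N(x)\cap N(y)|$. Set
\[
L=\Delta+K,\qquad\text{so that}\qquad \E Lg=K\,\E g .
\]
Since $g=\int_0^1\lfloor g+s\rfloor\,ds$, the infimum defining $\kappa$ may be taken over integer-valued functions. Hence $K$ is an integer. Applying the definition of $\kappa$ along a geodesic gives
\begin{equation}\label{mono}
Lg(y)\le Lg(x)\qquad\text{if $g$ is $1$-Lipschitz and } g(y)-g(x)=d(x,y).
\end{equation}
Applying it to a rescaled eigenfunction shows that the nonzero eigenvalues of $-\Delta$ are at least $K$. They therefore lie in $[K,2D]$, and in particular $K\le 2D$.

Define the \emph{defect} and the \emph{deficit} of a base point $x$ by
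\[
\delta_x=\deg x-Ld_x,\qquad \eps(x)=\E\delta_x=\deg x-K\bar d(x).
\]
The function $\delta_x$ is integer-valued and vanishes at $x$. By \eqref{mono} it is nondecreasing along geodesics from $x$, so $\delta_x\ge0$. It follows that $Kd(x,y)\le\deg x+\deg y\le 2D$. For an edge $xy$,
\begin{equation}\label{edge}
\delta_x(y)=\deg x-\deg y+\tau(x,y)+2-K,\quad\text{so}\quad \tau(x,y)\ge K-2+|\deg x-\deg y|.
\end{equation}
Call the edge \emph{tight} if $\tau(x,y)=K-2$. Its ends then have equal degree.

\begin{lemma}\label{match}
If $wv$ is tight, then $G$ contains a perfect matching $x\mapsto x'$ from $X=N(w)\setminus B(v)$ to $Y=N(v)\setminus B(w)$. If moreover $d_z(v)=d_z(w)+1$ and $\delta_z(v)=0$, then every such matching satisfies $d_z(x')=d_z(x)+1$ for all $x\in X$.
\end{lemma}

\begin{proof}
We have $|X|=|Y|$. Given $S\subseteq X$, let $\Gamma$ be its set of neighbors in $Y$. Let $g$ be $0$ on $S\cup\{w\}$, be $2$ on $Y\setminus\Gamma$, and be $1$ elsewhere. This function is $1$-Lipschitz, so $K\le\Delta g(w)-\Delta g(v)=K+|\Gamma|-|S|$. Hall's theorem gives the matching.

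For any edge $wv$ with such a matching, and any $g$ with $g(v)-g(w)=1$,
\begin{equation}\label{slack}
\Delta g(w)-\Delta g(v)=\tau(w,v)+2+\sum_{x\in X}\bigl(1+g(x)-g(x')\bigr).
\end{equation}
For $g=d_z$ the left side is $K$, because $\delta_z(w)=\delta_z(v)=0$. The summands are nonnegative, so they all vanish.
\end{proof}

Fix one such matching for each tight edge $wv$, and call matched vertices \emph{partners across $wv$}.

\section{Moving the base point along an edge}\label{prop}

Call a vertex $o$ \emph{admissible} if it has no neighbor of larger degree and $\eps(o)<(D+1)^{-2}$. This section proves the following.

\begin{proposition}\label{step}
Let $o$ be admissible.
\begin{enumerate}
\item[(i)] Every edge meeting $B(o)$ is tight. Two distinct nonadjacent neighbors of $o$ have exactly one common neighbor outside $B(o)$.
\item[(ii)] $\eps(q)\le(1+K(D+1))\,\eps(o)$ for every $q\sim o$.
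\item[(iii)] $\pi\{z:\delta_z(o)\neq0\}\le(D+1)\,\eps(o)$.
\end{enumerate}
\end{proposition}

\subsection{The geodesic order}

For the moment let $o$ be any vertex. Put $f=d_o$ and call $f(x)$ the \emph{level} of $x$. Write $x\le y$, and say that $y$ is \emph{above} $x$, if $f(y)=f(x)+d(x,y)$. If also $x\sim y$, then $x$ is a \emph{parent} of $y$ and $y$ is a \emph{child} of $x$. A neighbor on the same level is \emph{horizontal}. The set $\Omega=\{\delta_o=0\}$ is a down-set for this order.

If $A$ is a down-set, then $f+1_A$ is $1$-Lipschitz. Since $Lf$ is constant on $\Omega$, \eqref{mono} gives, for $x\le y\in\Omega$,
\begin{align}
|N(y)\cap A|&\le|N(x)\cap A| &&\text{if } x\notin A,\label{M1}\\
|N(x)\setminus A|&\le|N(y)\setminus A| &&\text{if } y\in A.\label{M2}
\end{align}
For a down-set $A\subseteq\Omega$ put $A^\circ=\{y:B(y)\subseteq A\}$. By \eqref{M2} this is again a down-set, and $\pi(V\setminus A^\circ)\le(D+1)\pi(V\setminus A)$. Also $\pi(V\setminus\Omega)\le\eps(o)$, and every nonempty down-set contains $o$. Iterating, we obtain
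\begin{equation}\label{ball}
\eps(o)<(D+1)^{-r}\quad\Longrightarrow\quad \delta_o=0\text{ on all levels up to } r.
\end{equation}
We put $W=\Omega^\circ$. This is a down-set with
\begin{equation}\label{W}
\pi(V\setminus W)\le(D+1)\eps(o).
\end{equation}

From now on $o$ is admissible. By \eqref{ball}, $\Omega$ contains levels $0,1,2$. By \eqref{edge} and the degree condition, all edges at $o$ are tight.

Call the neighbors of $o$ \emph{atoms}. Each atom is adjacent to exactly $K-2$ atoms. Let $I(y)$ be the set of atoms $q\le y$. For an atom $q$, define the down-set
\[
A_q=\{x: I(x)\cap B(q)=\emptyset\}.
\]
The following hold for $y\in\Omega$.
\begin{enumerate}
\item[(F1)] If $q\in I(y)$, then $y$ has at most one neighbor in $A_q$. We denote it by $y^q$ when it exists.
\item[(F2)] If $q\in I(y)$, then at most $K-1$ neighbors of $y$ are not above $q$.
\item[(F3)] If $q\le x\le y$ and $y^q$ exists, then $x^q$ exists and $x^q\le y^q$.
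\item[(F4)] Two distinct nonadjacent parents $v,x$ of $y$ have a common parent.
\end{enumerate}
Indeed, (F1) and (F2) hold for $y=q$, and follow in general from \eqref{M1}. For (F3), apply \eqref{M1} with $A=\{u:u\le y^q\}\subseteq A_q$. For (F4), apply it to the pair $v\le y$ with $A=\{u:u\le x\}$.

Consider the following properties of a vertex $y\in\Omega$.
\begin{enumerate}
\item[(a)] The map $q\mapsto y^q$ is a bijection from $I(y)$ to the parents of $y$, and $I(y^q)=I(y)\setminus B(q)$.
\item[(b)] For each $q\in I(y)$, the only neighbor of $y^q$ above $q$ is $y$.
\item[(c)] Every horizontal neighbor of $y$ has a common parent with $y$.
\end{enumerate}
Call $y\in\Omega$ \emph{good} if (a)--(c) hold at every vertex $x\le y$. Clearly $o$ and the atoms are good. We will show that all of $W$ is good. The pairing $y\mapsto y^q$ is a partial version of the reflections of \cite{M1} and the pairings of \cite{DKLZ}. We record four consequences of the definitions.
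\begin{enumerate}
\item[(G1)] If (a) and (b) hold at $y$ and $q\in I(y)$, then $y^qy$ is tight. The neighbors of $y$ not above $q$ are exactly the $K-1$ vertices of $N(y)\cap B(y^q)$. In particular, good vertices have degree $\deg o$.
\item[(G2)] If (a) holds at $y$ and at its parents, $q\in I(y)$ and $s\in I(y^q)$, then $(y^q)^s=(y^s)^q$.
\item[(G3)] If $v\in W\cap A_q$ is good, then every neighbor of $v$ above $q$ is a child of $v$.
\item[(G4)] If $y\in\Omega$ has level at least $3$, then any two good parents of $y$ are above a common atom.
\end{enumerate}
For (G1), the set $N(y)\cap B(y^q)$ has at least $K-1$ elements by \eqref{edge}, and none is above $q$ by (b); now use (F2). For (G2), by (F3) the vertex $(y^q)^s$ is a parent of $y^s$, and it lies in $A_q$. For (G3), no parent of $v$ is above $q$. A horizontal neighbor above $q$ would lie in $\Omega$ and, by (c), would have two neighbors in $A_q$, contrary to (F1). Finally, (G4) follows from (F4) and (c).

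\subsection{The first two levels}

\begin{lemma}\label{count}
Let $y\in\Omega$ have level $k\ge2$, and let $v_1,\dots,v_k$ be distinct, pairwise nonadjacent, good parents of $y$. Suppose that each horizontal neighbor of $y$ is adjacent to at most one $v_i$, and each remaining parent to at most two. Then these numbers are exactly one and exactly two.
\end{lemma}

\begin{proof}
Let $y$ have $c$ parents and $a$ horizontal neighbors, and put $j=\deg y-\deg o$. The equation $\delta_o(y)=0$ reads $a+2c=kK+j$. By \eqref{edge},
\[
k(K-2+|j|)\le\sum_i\tau(v_i,y)\le a+2(c-k)=k(K-2)+j.
\]
So equality holds throughout.
\end{proof}

For regular graphs, parts (i)--(iii) of the next lemma are essentially \cite[Lemma~3.3]{DKLZ}, which builds on \cite{C+,Ka}. We follow that argument.

\begin{lemma}\label{two}
\begin{enumerate}
\item[(i)] Distinct nonadjacent atoms $p,q$ have a unique common child $p\vee q$. Each horizontal neighbor of $p\vee q$ is above exactly one of $p,q$.
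\item[(ii)] Every vertex of level $2$ is good.
\item[(iii)] Every edge between atoms is tight. An atom adjacent to two distinct nonadjacent atoms $p,q$ is a parent of $p\vee q$.
\item[(iv)] No atom is adjacent to three distinct, pairwise nonadjacent atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ have level $2$ and let $q\in I(y)$. The partner of $y$ across $oq$ is an atom outside $B(q)$. By (F1) it equals $y^q$ and is the only element of $I(y)\setminus B(q)$. Thus $q\mapsto y^q$ is an involution of $I(y)$, which gives (a). It also follows that the only common child of distinct nonadjacent atoms $p,q$ is the partner of $p$ across $oq$. This gives (b). Lemma~\ref{count}, applied to the parents $p,q$ of $p\vee q$, gives the rest of (i), and hence (c).

For (iii), let $p\sim u$ be atoms, and let $n$ be the number of atoms adjacent to both. The set $R$ of atoms in $N(u)\setminus B(p)$ has $K-3-n$ elements. If $y$ is a common child of $p,u$, then $y=p\vee y^p$. Moreover $y^p\in R$, because $I(y)\setminus B(y^p)=\{p\}$. Hence
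\[
K-2\le\tau(p,u)\le1+n+|R|=K-2 .
\]
So $pu$ is tight, and $u\le p\vee q$ for every $q\in R$.

For (iv), suppose that $u$ is adjacent to such atoms $p,q,r$, and put $y=p\vee q$. By (iii), $u$ is a parent of $y$, and $uy$ is tight by (G1). The atom $r$ is not adjacent to $y$. By Lemma~\ref{match} with $z=o$, its partner $y'$ across $uy$ is a child of $r$. Thus $y'$ is a horizontal neighbor of $y$ that is not adjacent to $u$. By (i), $y'$ equals $p\vee r$ or $q\vee r$. This contradicts (iii).
\end{proof}

\subsection{Induction along intervals}

\begin{lemma}\label{label}
Let $x$ be good and let $q\in I(x)$.
\begin{enumerate}
\item[(i)] If $t\notin B(q)$ is an atom and $x^q\in A_t$, then $x\in A_t$.
\item[(ii)] If $v\notin B(x)$ is good, $t\in I(v)$ and $v^t=x^q$, then $x\in A_t$ and $v\in A_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $p\in I(x)\cap B(t)$. Then $p\notin I(x^q)$, so $p\in B(q)$. As $t\notin B(q)$, the atom $p$ is adjacent to both $q$ and $t$. Choose a minimal $u\le x$ above both $p$ and $q$. Its level is at least $2$, so there is an atom $s\le u^q\le x^q$. Then $s\notin B(q)\cup B(t)$. By (a) we have $q\le u^s$. Minimality gives $p\not\le u^s$, so $p\in B(s)$. Thus $p$ is adjacent to $q,s,t$, contrary to Lemma~\ref{two}(iv).

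(ii) By (b), $t\ne q$. By (i) and symmetry it suffices to show that $t\not\sim q$. We prove, by induction on the level of $w$, that good vertices $v,x$ with $v^t=x^q=w$ and $t\sim q$ are adjacent.

This is clear if $w=o$. Otherwise take $s\in I(w)$. By (G2), $(v^s)^t=w^s=(x^s)^q$, so $v^s\sim x^s$ by induction. By (F1), $x^s\notin B(v)$. The partner of $x^s$ across $v^sv$ lies in $N(v)\setminus B(v^s)$, so it is above $s$ by (G1). By (b) at $x$, it equals $x$. Hence $x\sim v$.
\end{proof}

\begin{lemma}\label{good}
Every vertex of $W$ is good.
\end{lemma}

\begin{proof}
Let $y\in W$ have level $k\ge3$. Since $W$ is a down-set, we may assume that all vertices $x<y$ are good.

\medskip\noindent\emph{Step 1: the map $q\mapsto y^q$ is defined on $I(y)$, and its image is the set of parents.}
Let $v$ be a parent of $y$ and let $t\in I(v)$. The partner $x$ of $y$ across $v^tv$ is a parent of $y$ and a child of $v^t$. So $v^t=x^q$ for some $q\in I(x)$. Lemma~\ref{label}(ii) gives $x=y^t$ and $v=y^q$. In other words,
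\begin{equation}\label{sq}
y^t\text{ is the partner of $y$ across }v^tv,\qquad\text{and}\qquad v=y^q\text{ for some }q\in I(y^t).
\end{equation}
Every atom of $I(y)$ is below a parent, and every parent is above an atom. This proves Step~1.

\medskip\noindent\emph{Step 2: the map is injective.}
Suppose $y^p=y^{p'}=v$. It suffices to find a parent $z$ of $y$ above both $p$ and $p'$. Indeed, (F3) then gives $z^{p'}\le v\in A_p$. So $z^{p'}=z^p$ by (F1), and $p=p'$ by (a) at $z$.

Suppose first that $k\ge4$. Choose parents $x\ge p$ and $u\ge p'$ of $y$. By (F3), $x^p$ and $u^{p'}$ are parents of $v$. By (G4) they are above a common atom $s$, and $s\notin B(p)\cup B(p')$. Hence $p\le x^s\le y^s$ and $p'\le u^s\le y^s$. Take $z=y^s$.

Now let $k=3$. Choose a parent $v_2\ge p$ of $y$, and put
\[
v_3=v,\qquad q_3=p,\qquad q_1=v_2^{\,p},\qquad q_2=v^{q_1},\qquad v_1=y^{q_1}.
\]
Here $q_1\le v$ by (F3), so $q_2$ is defined. The atoms $q_1,q_2,q_3$ are distinct and pairwise nonadjacent, since $q_2\in A_{q_1}$ and $v\in A_p$. By (F3), $v_1$ is above $q_2$ and $q_3$. Thus $v_i=q_j\vee q_l$ whenever $\{i,j,l\}=\{1,2,3\}$. Lemma~\ref{label}(i) gives $v_i\in A_{q_i}$. The only neighbor of $v_j$ in $A_{q_i}$ is $q_l$, so the $v_i$ are distinct and pairwise nonadjacent.

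We check the hypotheses of Lemma~\ref{count}. Let $y'\in\Omega$ be a common child of $v_i$ and $v_j$. Its partner across $q_lv_j$ has level $2$, so it is good and lies in $A_{q_i}$ by Lemma~\ref{label}(ii). By (F1) at $y'$, this partner is $v_i$. The same holds for $y$, so $y'=y$. As $B(y)\subseteq\Omega$, no horizontal neighbor of $y$ is adjacent to two of the $v_i$. A parent adjacent to all three would, by Lemma~\ref{two}(i), be above exactly one atom from each pair among $q_1,q_2,q_3$. This is impossible. Lemma~\ref{count} now shows that every parent other than $v_1,v_2,v_3$ is adjacent to exactly two of them.

Let $z$ be a parent of $y$ above $p'$. Since $v_3\in A_{p'}$, (F1) gives $z\notin B(v_3)$. So either $z\in\{v_1,v_2\}$, or $z$ is adjacent to both $v_1$ and $v_2$. In the second case, $z\not\ge q_3$ would force $z\ge q_1,q_2$ by Lemma~\ref{two}(i), and hence $z=v_3$. Thus $z\ge q_3=p$ in both cases.

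\medskip\noindent\emph{Step 3: property \textup{(a)}.}
By definition $I(y^q)\subseteq I(y)\setminus B(q)$. Conversely, let $p\in I(y)\setminus B(q)$. By (G4) there is an atom $t$ below both $y^p$ and $y^q$. By \eqref{sq} and Step~2, both $p$ and $q$ lie in $I(y^t)$. So $p\le(y^t)^q\le y^q$.

\medskip\noindent\emph{Step 4: property \textup{(b)}.}
We start with an observation. Let $r\in I(y)$, and let $y'\ge r$ be a neighbor of $y^r$. Then $y'\in\Omega$, and $y'$ is a child of $y^r$ by (G3). We claim that
\begin{equation}\label{par}
\text{every parent $x\ge r$ of $y'$ equals $y^s$ for some $s\in I(y^r)$.}
\end{equation}
Indeed, $x\notin B(y^r)$ by (G3). By (F4), $x$ and $y^r$ have a common parent. By (G2) it has the form $(y^r)^s=(y^s)^r$. Then (b) at $y^s$ gives $x=y^s$.

Now let $y'\ge q$ be a neighbor of $v=y^q$. It has a parent above $q$, so by \eqref{par} it is a child of $y^s$ for some $s\in I(v)$. Since $y'\ge v\ge s$, we may apply \eqref{par} with $r=s$. Thus every parent of $y'$ above $s$ is a parent of $y$.

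As $k\ge3$, there is an atom $t\le v^s$, and then $s\le v^t$. The partner $x$ of $y'$ across $v^tv$ is a parent of $y'$ above $s$. Hence $x$ is a parent of $y$, and so is good. Lemma~\ref{label}(ii) gives $x=y^t$. By \eqref{sq} this is also the partner of $y$. Therefore $y'=y$.

\medskip\noindent\emph{Step 5: property \textup{(c)}.}
Let $z$ be a horizontal neighbor of $y$, and let $v$ be a parent of $y$. We may assume $z\not\sim v$. The edge $vy$ is tight by (G1). Extend its matching by the identity on $B(v)\cap B(y)$ to a bijection $T:B(v)\to B(y)$. By Lemma~\ref{match}, $T$ sends each vertex to itself or to a child. So $T^{-1}z$ is a horizontal neighbor of $v$. By (c) and (b) at $v$, it is not above some atom $t\in I(v)$.

By (G1), each of $B(v)$ and $B(y)$ contains exactly $K-1$ vertices that are not above $t$. The map $T^{-1}$ sends those in $B(y)$ into those in $B(v)$, and hence onto them. So $z$ is not above $t$. By (G1), $z\sim y^t$.
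\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Part (i) follows from Lemma~\ref{two} and (G1). For an atom $p$ put $h_p=f-d_p$. We claim that for $y\in W$,
\[
h_p(y)=\begin{cases}1&\text{if } y\ge p,\\ -1&\text{if } y\in A_p,\\ 0&\text{otherwise.}\end{cases}
\]
By definition, $h_p(y)=1$ exactly when $y\ge p$, and $h_p\ge0$ outside $A_p$. It remains to exclude $h_p(y)=0$ for $y\in W\cap A_p$. In that case a geodesic from $p$ to $y$ would consist of ascending steps and exactly one horizontal step. That step would join a vertex above $p$ to a vertex $v\le y$, contrary to (G3).

(ii) By (b), the map $y\mapsto y^q$ is an injection from $W\cap\{h_q=1\}$ into $\{h_q=-1\}$. Hence $\eps(q)-\eps(o)=K\,\E h_q\le K\pi(V\setminus W)$. Now use \eqref{W}.

(iii) For $y\in W$ we have $\deg y=\deg o$, so
\[
\delta_y(o)=\deg o-Kf(y)+\sum_{p\sim o}h_p(y).
\]
Let $q\in I(y)$. The difference $h_p(y)-h_p(y^q)$ is at most $2$ for $p=q$. It is at most $1$ for the $K-2$ atoms $p\sim q$, since otherwise $y^p=y^q$. It is at most $0$ for $p\notin B(q)$, by (a) and Lemma~\ref{label}(i). These bounds sum to $K$, so $\delta_y(o)\le\delta_{y^q}(o)$. By induction $\delta_y(o)=0$ for all $y\in W$, and \eqref{W} finishes the proof.
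\end{proof}

\section{Squares and integer subsolutions}\label{tools}

The next lemma is a one-sided, approximate form of the argument with parallel edges in \cite{M2}. It assumes nothing about the deficit at the fourth vertex. We write $g_+=\max(g,0)$.

\begin{lemma}\label{square}
Let $w\sim v\sim y\sim x\sim w$ be an induced $4$-cycle in which $w,v,x$ are admissible. Then
\[
\E(d_v+d_x-d_w-d_y)_+\le2(D+1)\bigl(\eps(w)+\eps(v)+\eps(x)\bigr).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{step}(i) at $w$ and at $v$, the edges $wv$, $wx$, $vy$ are tight, and across each of them the other two vertices of the cycle are partners. Suppose that $\delta_z$ vanishes at $w,v,x$, and put $g=d_z$. We claim that
\[
g(v)+g(x)-g(w)-g(y)\le0 .
\]
If $g(v)\ne g(w)$ or $g(x)\neq g(w)$, Lemma~\ref{match} gives equality. Otherwise $g(w)=g(v)=g(x)$, and the claim can fail only if $g(v)=g(y)+1$. But then Lemma~\ref{match} for the edge $yv$ gives $g(w)=g(x)+1$, a contradiction.

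At all other $z$ the integrand is at most $2$. Proposition~\ref{step}(iii) bounds the measure of these $z$.
\end{proof}

The second lemma says that the positive part of an integer-valued approximate subsolution either has mean greater than $1/(4D)$ or is controlled by the error term.

\begin{lemma}\label{dich}
Let $\psi:V\to\mathbb Z$ satisfy $L\psi\ge-e$, where $e\ge0$. If $\E\psi_+\le1/(4D)$, then
\[
K\,\E\psi_+\le4D\,\E(\psi_+e).
\]
\end{lemma}

\begin{proof}
Put $u=\psi_+$ and $m=\E u$. On functions of mean zero, the eigenvalues of $L$ lie in $[K-2D,0]$. So $L^2+(2D-K)L$ is negative semidefinite there. On constants it acts as $2DK$. Hence
\[
\E\bigl[(Lu)^2\bigr]+(2D-K)\,\E(uLu)\le2DKm^2 .
\]
Wherever $u>0$ we have $Lu\ge L\psi\ge-e$. Since $Lu$ is integer-valued, $\E[(Lu)^2]\ge\E Lu=Km$. Therefore $Km(1-2Dm)\le2D\,\E(ue)$, and $1-2Dm\ge1/2$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

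If $D=1$, then $G$ is a single edge and all four statements hold. Assume $D\ge2$. Statement (i) implies the others, by Theorem~A and vertex-transitivity.

\subsection*{(iii) implies (ii)}
If $\deg o\le D-1$, then $\bar d(o)\le(D-1)/K<D/K-\gamma$, because $K\le2D$. So the vertex in (iii) has degree $D$, and it satisfies (ii).

\subsection*{(iv) implies (ii)}
Statement (iv) says that $\E\eps\le K\gamma/2$. If $x$ has a neighbor $y$ of larger degree, then $\delta_y(x)>0$ by \eqref{edge}, so $\eps(y)\ge1/(D+1)$ by \eqref{ball}. By Markov's inequality, the set of such $x$ has measure at most $D(D+1)K\gamma/2<1/2$. The set $\{\eps>K\gamma\}$ has measure at most $1/2$. Any vertex outside both sets satisfies (ii).

\subsection*{(ii) implies (i)}
Let $o$ be as in (ii), and put
\[
\eta=\eps(o)\le\frac{K}{10^4D^6},\qquad \alpha=\frac1{50D^2}<\frac1{(D+1)^2}.
\]
Then $o$ is admissible. Proposition~\ref{step}(ii) gives
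\begin{equation}\label{first}
\eps(p)\le2KD\eta\le\alpha\qquad\text{for all }p\in B(o).
\end{equation}
Levels, parents and atoms refer to $o$. Let $\cL_k$ be the set of functions
\begin{equation}\label{ell}
\ell=d_o+\sum_{i=1}^k(d_{p_i}-d_o),\qquad p_1,\dots,p_k\text{ atoms, not necessarily distinct.}
\end{equation}

\medskip\noindent\textbf{Step 1: a uniform approximation.}
We show by induction on $k$ that each vertex $y$ of level $k$ has the following properties.
\begin{enumerate}
\item[(A)] All edges at $y$ are tight, $\deg y=\deg o$, and $\eps(y)\le\alpha$. In particular, $y$ is admissible.
\item[(B)] There is $\ell_y\in\cL_k$ with $\|\ell_y-d_y\|\le\alpha$.
\item[(C)] For each parent $v$ of $y$ there is an atom $p$ with $\|(d_p-d_o)-(d_y-d_v)\|\le2\alpha$.
\end{enumerate}
For $k\le1$, take $\ell_y=d_y$ and use Proposition~\ref{step}(i) and \eqref{first}.

Let $k\ge2$, and let $v$ be any parent of $y$. Since $v$ is admissible, all edges at $y$ are tight, and $\deg y=\deg v=\deg o$. Choose a parent $w$ of $v$, and let $x$ be the partner of $y$ across $wv$. Then $w,v,y,x$ is an induced $4$-cycle, and $x$ is a child of $w$. Let $p$ be the atom given by (C) for $x$ and its parent $w$. Define
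\[
\ell=\ell_v+d_p-d_o\in\cL_k,\qquad\psi=\ell-d_y .
\]
Then
\[
\psi=(\ell_v-d_v)+\bigl[(d_p-d_o)-(d_x-d_w)\bigr]+\bigl[d_v+d_x-d_w-d_y\bigr].
\]
The induction hypothesis and Lemma~\ref{square} give the crude bound
\[
\E\psi_+\le\alpha+2\alpha+6(D+1)\alpha\le\frac1{4D}.
\]

We now improve this bound. Write $\ell$ as in \eqref{ell}, and put $e=\sum_{i=1}^k\delta_{p_i}$. The vertices $o$, $p_i$ and $y$ all have the same degree, so
\begin{equation}\label{Lpsi}
L\psi=\delta_y-e+(k-1)\delta_o\ge\delta_y-e\ge-e.
\end{equation}
Since $k\le2D/K$, we have $\psi\le2k\le4D/K$, and \eqref{first} gives $\E e\le4D^2\eta$. By Lemma~\ref{dich},
\[
K\,\E\psi_+\le4D\cdot\frac{4D}K\cdot4D^2\eta=\frac{64D^4\eta}K .
\]
Taking means in \eqref{Lpsi} gives $K\,\E\psi\ge\eps(y)-\E e$. Since $|\psi|=2\psi_+-\psi$ and $K\le 2D\le D^2$,
\[
\eps(y)+K\|\psi\|\le2K\,\E\psi_++\E e\le\frac{132D^4\eta}K\le\alpha .
\]
As $K\ge1$, this proves (A), and (B) with $\ell_y=\ell$. It also proves (C), because $v$ was arbitrary and
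\[
(d_p-d_o)-(d_y-d_v)=\psi-(\ell_v-d_v).
\]
This completes the induction. In particular, $G$ is $D$-regular.

\medskip\noindent\textbf{Step 2: an exact solution.}
Fix a choice of $\ell_x$ for each $x$. For $z\in V$ define $F_z:V\to\mathbb Z$ by $F_z(x)=\ell_x(z)$. For $x\in V$ define a function of $z$ by
\[
\rho_x(z)=LF_z(x)-D=\sum_{x'\sim x}\bigl(\ell_{x'}(z)-\ell_x(z)\bigr)+K\ell_x(z)-D .
\]
If $\ell_{x'}(z)=d(x',z)$ for all $x'\in B(x)$, then $\rho_x(z)=-\delta_z(x)$. By (B), integrality and Proposition~\ref{step}(iii),
\[
\pi\{\rho_x\ne0\}\le2(D+1)\alpha .
\]
Every $\rho_x$ lies in the span of the constant function and the functions $d_q$ with $q\in B(o)$. Hence some subfamily of at most $D+2$ of the $\rho_x$ spans all of them. The set $Y$ on which \emph{all} $\rho_x$ vanish therefore satisfies
\[
\pi(V\setminus Y)\le2(D+2)(D+1)\alpha<\tfrac12 .
\]

By (B), the mean of $\|F_z-d_z\|$ over $z\in V$ is at most $\alpha$. So there is $z\in Y$ with
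\[
\|F_z-d_z\|\le2\alpha\le\frac1{4D}.
\]
For this $z$ we have $LF_z=D$ everywhere. Thus $\psi=F_z-d_z$ satisfies $L\psi=\delta_z\ge0$. Lemma~\ref{dich} with $e=0$ gives $\psi\le0$. Hence $0\le\eps(z)=K\,\E\psi\le0$.

By Proposition~\ref{step}(ii) and connectedness, $\eps$ vanishes everywhere. So $\deff(G)=D/K$, and Theorem~A gives $G\in\cR$. This proves Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{cheng}]
The triangle inequality gives $\bar d(x)+\bar d(y)\ge d(x,y)$. Hence
\[
\eps(x)+\eps(y)\le\deg x+\deg y-Kd(x,y)=0 .
\]
So $\eps(x)=0$, and statement (ii) of Theorem~\ref{main} holds. If $d(x,y)=2D/K$, then $\deg x=\deg y=D$, so the first assertion applies and $G$ is vertex-transitive.
\end{proof}

\section{Limits of the theorem}\label{examples}

\emph{The degree condition is necessary.} The path on three vertices has $K=1$. Its ends $x,y$ satisfy $\bar d(x)=\deg(x)/K$ and $Kd(x,y)=\deg x+\deg y$. It is not regular, so it is not in $\cR$.

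\medskip\noindent
\emph{The gap cannot exceed order $D^{-2}$.} Let $G$ be the complete multipartite graph on $n\ge6$ vertices with all parts of size $3$. It is regular of degree $D=n-3$. Each edge $wv$ has $\tau(w,v)=n-6$, and the two-element sets $N(w)\setminus B(v)$ and $N(v)\setminus B(w)$ are completely joined. By \eqref{edge} and \eqref{slack}, $K=n-4$. Every vertex has $\bar d=(n+1)/n$, so
\[
\frac DK-\deff(G)=\frac1{n-4}-\frac1n=\frac4{(D-1)(D+3)} .
\]
This is positive, so $G\notin\cR$. Hence $\gamma$ cannot be replaced, in any of (ii)--(iv), by a function that exceeds $D^{-2}$ by an unbounded factor. This is the sense in which the limit on $\gamma$ in the introduction should be read: the theorem fails whenever $D^{-2}=o(\gamma)$, and it trivially remains true for every smaller $\gamma>0$.

\end{document}
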